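\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lo}{\bm\Lambda_1}
\newcommand{\Ls}{\bm\Lambda_*}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathsf G}
\newcommand{\dx}{\,d\mathbf x}

\begin{document}

\title[Arnold's second theorem beyond the first eigenvalue]{Arnold's second stability theorem beyond the first constrained eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Arnold's second theorem, a steady planar Euler flow with $\omega=g(\psi)$ is stable when $0<g'<C_{ar}$. F.~Wang, G.~Wang and B.~Zuo proved that in a bounded domain one may take $C_{ar}=\Lo$, the first eigenvalue of a constrained Laplacian, and that this is sharp in a disk. We show that it is not sharp in a generic domain. We replace $\Lo$ by a constant $\Ls\ge\Lo$, which in every domain is the exact threshold for nondegenerate local maximality of the energy among rearrangements of the vorticity. We characterize the domains with $\Ls=\Lo$, show that $\Ls/\Lo$ can be arbitrarily large, and give an explicit lower bound for $\Ls$ in simply connected domains. For rounded squares, the optimal constant for Lyapunov stability is shown to be $\Ls=\lambda_2>\Lo$, where $\lambda_2$ is the second Dirichlet eigenvalue. In every domain, stability also holds under $0\le g'\le\Lo$ if $g$ is not affine.
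\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A steady flow of an ideal fluid is stable if all flows that start near it remain near it. In two dimensions, Arnold \cite{A1,A2} showed that this is the case when the vorticity is an increasing function of the stream function whose slope stays below a constant $C_{ar}$ depending only on the domain. The appeal of this criterion is that it requires no other information on the flow. We study how large $C_{ar}$ can be.

\subsection{2D Euler equations in a bounded domain}

Let $D\subset\mathbb R^2$ be a smooth bounded domain with outer boundary $\Gamma_0$ and inner boundaries $\Gamma_1,\dots,\Gamma_N$, where $N\ge0$. We write $\|\cdot\|$ for the $L^2(D)$-norm and $\mathsf A_v$ for the average of $v$ over $D$. The Dirichlet eigenvalues of $-\Delta$, counted with multiplicity, are $\lambda_1<\lambda_2\le\lambda_3\le\cdots$. Set
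\[
X:=\{u\in H^1(D)\mid u\text{ is constant on each }\Gamma_i\}.
\]
An ideal flow in $D$ has velocity $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$ with $\psi\in X$, and its vorticity $\omega=-\Delta\psi$ obeys
\[
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0.
\]
The circulations $\gamma_i=-\int_{\Gamma_i}\partial_{\mathbf n}\psi\,dS$ and the energy $E=\frac12\|\nabla\psi\|^2$ are conserved. Moreover, $\omega(t)$ stays in the rearrangement class $\R_{\omega(0)}$, the set of functions equimeasurable with $\omega(0)$.

Fix $1<p<\infty$. The velocity is determined by $\omega$ and $\bm\gamma=(\gamma_1,\dots,\gamma_N)$, and $E$ is a continuous quadratic form in $(\omega,\bm\gamma)\in L^p(D)\times\mathbb R^N$; see \cite[Sections 2 and 4]{WWZ}. A steady flow $(\omega^s,\bm\gamma^s)$ is \emph{stable} if, for smooth Euler flows, $\sup_t\|\omega(t)-\omega^s\|_{L^p(D)}$ tends to zero with
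\begin{equation}\label{delta}
\delta:=\|\omega(0)-\omega^s\|_{L^p(D)}+|\bm\gamma-\bm\gamma^s|.
\end{equation}

\subsection{Arnold's second stability theorem}

By a \emph{monotone flow} we mean a nonconstant $\psi^s\in X$ such that
\[
\omega^s:=-\Delta\psi^s=g(\psi^s),\qquad g\text{ nondecreasing and Lipschitz}.
\]
Such a flow is steady, and $\psi^s\in C^2(\bar D)$. Its \emph{slope} $L$ is the Lipschitz constant of $g$ on the range of $\psi^s$, so that $L=\max_{\bar D}g'(\psi^s)$ when $g\in C^1$. We always extend $g$ from this range to a nondecreasing $L$-Lipschitz function on $\mathbb R$. The fluid at rest, which is excluded here, is trivially stable.

Arnold proved stability for $p=2$, $g'>0$ and small $L$. The later results closest to ours are the following.
\begin{itemize}
\item Wolansky and Ghil \cite{WG1,WG2} and Lin \cite{L1} used all the Casimir invariants to obtain a stability criterion for an individual flow, namely the positivity of the form \eqref{Q} below. It involves the level sets of $\psi^s$. Lin also gave criteria for instability \cite{L1,L2}.
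\item Ellis, Haven and Turkington \cite{EHT} refined Arnold's criterion by constraining the energy and the circulation. For affine $g$, local extremizers of this constrained problem were studied by Chavanis and Sommeria \cite{CS}; see also \cite{NCD}.
\item Burton \cite{B} proved the $L^p$-stability of strict local maximizers of $E$ in a rearrangement class. On this basis, G.~Wang \cite{W1} and Wang and Zuo \cite{WZ} treated flows for which $-\Delta-g'(\psi^s)$ is nonnegative.
\item F.~Wang, G.~Wang and Zuo \cite{WWZ} obtained the largest constant known to us for a general domain:
\begin{equation}\label{L1}
\Lo:=\min\left\{\|\nabla u\|^2/\|u\|^2\;\middle|\;u\in X\setminus\{0\},\ \mathsf A_u=0\right\}>\lambda_1.
\end{equation}
For the corresponding eigenstates in a disk, see also \cite{W2,WW}.
\end{itemize}
The minimizers in \eqref{L1}, together with $0$, form a finite-dimensional space $\mathbf E_1$. They solve $-\Delta u=\Lo u$ and have zero flux through each $\Gamma_i$.

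\begin{theorem}[{\cite[Theorems 1.5 and 1.10]{WWZ}}]\label{old}
Consider a monotone flow with $g\in C^1$. If $L<\Lo$, it is stable. If $L\le\Lo$, then the $L^p$-distance from $\omega(t)$ to $(\omega^s+\mathbf E_1)\cap\R_{\omega^s}$ tends to zero with $\delta$, uniformly in $t$.
\end{theorem}

In a disk there are unstable flows with $L=\Lo$; see \cite[Example 1.9]{WWZ}.

\subsection{Main results}

Given a monotone flow, let $\Pi$ be the orthogonal projection of $L^2(D)$ onto the subspace of functions of $\psi^s$, and put
\begin{equation}\label{Q}
\Q(\phi):=\|\nabla\phi\|^2-\int_Dg'(\psi^s)(\phi-\Pi\phi)^2\dx,\qquad\phi\in X.
\end{equation}
By Lemma \ref{ucp} below, $g'(\psi^s)$ is defined almost everywhere.

\begin{definition}
A monotone flow is \emph{definite} if $\Q(\phi)>0$ for all nonconstant $\phi\in X$. We denote by $\Ls=\Ls(D)$ the infimum of the slopes of all monotone flows in $D$ that are not definite, with $\inf\emptyset=+\infty$.
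\end{definition}

The infimum runs over all nonlinearities and all circulations, so it is not evident that anything is gained over $\Lo$. Our first theorem says exactly when there is a gain. Two domains are called $C^k$-close if their boundary curves have $C^k$-close parametrizations.

\begin{theorem}[The constant $\Ls$]\label{thmA}
\leavevmode
\begin{itemize}
\item[(i)] In every domain, $\Ls\ge\Lo$. Equality holds if and only if there exist $\phi\in\mathbf E_1\setminus\{0\}$ and $u\in X\setminus\{0\}$ such that
\begin{equation}\label{res}
-\Delta u=\Lo u,\qquad\int_D\phi\,u^k\dx=0\quad\text{for all }k\ge1.
\end{equation}
\item[(ii)] For each $N\ge0$, the smooth domains with $N$ holes and $\Ls>\Lo$ form a $C^0$-open and $C^0$-dense set. For $N=0$, this set contains every domain with $\Lo<\lambda_2$, and it is $C^k$-dense for every $k$.
\item[(iii)] The ratio $\Ls/\Lo$ is unbounded among doubly connected domains.
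\end{itemize}
\end{theorem}

We say that a monotone flow is a \emph{nondegenerate local maximizer} if there are $c,r>0$ such that
\begin{equation}\label{quad}
E(\omega^s,\bm\gamma^s)-E(\xi,\bm\gamma^s)\ge c\|\xi-\omega^s\|^2
\quad\text{for all }\xi\in\R_{\omega^s}\text{ with }\|\xi-\omega^s\|\le r.
\end{equation}

\begin{theorem}[Stability: $g'<\Ls$]\label{thmB}
Every monotone flow with $L<\Ls$ is a nondegenerate local maximizer and is stable. More precisely, there are $C,\delta_0>0$ such that every smooth Euler flow with $\delta<\delta_0$ in \eqref{delta} satisfies
\begin{equation}\label{holder}
\|\omega(t)-\omega^s\|_{L^p(D)}\le C\delta^{\min\{1/2,\,1/p\}}\qquad\forall\,t\in\mathbb R.
\end{equation}
If $\Ls<\infty$, some monotone flow with $L=\Ls$ is not a nondegenerate local maximizer.
\end{theorem}

Hence the constant in Theorem \ref{old} is not optimal for a generic domain, and it may fall short by an arbitrarily large factor.

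When $D$ is simply connected, the gain can be estimated from linear problems alone. Let $\mathcal G$ be a finite group of isometries of $D$, possibly trivial, and let $\lambda_2^{\mathcal G}\ge\lambda_2$ be the second Dirichlet eigenvalue among $\mathcal G$-invariant functions. For $\lambda_1<\lambda<\lambda_2^{\mathcal G}$, let $U_\lambda$ and $\tau$ be the $\mathcal G$-invariant solutions of
\[
-\Delta U_\lambda=\lambda U_\lambda,\quad U_\lambda|_{\partial D}=1;\qquad-\Delta\tau=1,\quad\tau|_{\partial D}=0.
\]

\begin{theorem}[An explicit bound]\label{thmC}
Let $D$ be simply connected, $\lambda_1<\lambda\le\lambda_2$ and $\lambda<\lambda_2^{\mathcal G}$. Then $\Ls\ge\lambda$ provided that
\begin{equation}\label{explicit}
\mathsf A_{U_\lambda}\,\mathsf A_{(1-\lambda\tau)^2}<1-\lambda/\lambda_2^{\mathcal G}.
\end{equation}
\end{theorem}

If $\Lo<\lambda_2$, then $U_{\Lo}\in\mathbf E_1$, so the left side of \eqref{explicit} vanishes at $\lambda=\Lo$. Thus \eqref{explicit} holds on an interval to the right of $\Lo$.

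The next result improves Theorem \ref{old} also when $\Ls=\Lo$. It gives stability of the flow itself at the endpoint.

\begin{theorem}[Stability: $g'\le\Lo$]\label{thmD}
A monotone flow with $L\le\Lo$ is stable in each of the following cases:
\begin{itemize}
\item[(i)] $g$ is not affine with slope $\Lo$ on the range of $\psi^s$ (here \eqref{holder} holds as well);
\item[(ii)] $\dim\mathbf E_1=1$;
\item[(iii)] $\Lo<\lambda_3$, and the circulation is nonzero around at most one of $\Gamma_0,\dots,\Gamma_N$ (which is automatic if $N=0$).
\end{itemize}
\end{theorem}

Finally, we find the optimal constant for Lyapunov stability in a class of domains without continuous symmetry. Let $S=(-\pi/2,\pi/2)^2$.

\begin{theorem}[The optimal constant in a rounded square]\label{thmE}
There is $\epsilon_0>0$ with the following property. Let $D$ be a smooth convex domain that has all the symmetries of $S$ and satisfies $(1-\epsilon_0)S\subset D\subset S$. Then
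\[
\Lo<\Ls=\lambda_2.
\]
Every monotone flow with $L<\lambda_2$ is stable. For every $C>\lambda_2$, there is a smooth unstable monotone flow with $0<g'(\psi^s)<C$.
\end{theorem}

After scaling, this applies to $\{x_1^{2m}+x_2^{2m}<1\}$ for all large $m$. The instability occurs in the $L^2$-norm of the velocity, for perturbations that are arbitrarily small in $C^\infty$.

\begin{remark}
We do not prove that $\Ls$ is optimal for Lyapunov stability in every domain. If $\psi^s$ has disconnected level sets, maximality may be lost through an exchange of vorticity between different cells, and we do not know whether the dynamics can realize such an exchange. A related question is raised by Elgindi and Huang \cite[Section 1]{EH}. We also leave open the affine flows of slope $\Lo$ that are covered by neither Theorem \ref{thmB} nor Theorem \ref{thmD}; the disk shows that some of them are unstable.
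\end{remark}

Section \ref{S2} contains the energy estimates on a rearrangement class. Theorems \ref{thmA}--\ref{thmE} are then proved in order in Sections \ref{S3}--\ref{S7}.

\section{The energy on a rearrangement class}\label{S2}

Fix a monotone flow and abbreviate $E(\xi)=E(\xi,\bm\gamma^s)$.

\begin{lemma}\label{ucp}
We have $\nabla\psi^s\ne0$ almost everywhere. Consequently, preimages of null sets under $\psi^s$ are null, and $\nabla\omega^s=g'(\psi^s)\nabla\psi^s$ almost everywhere.
\end{lemma}

\begin{proof}
Some derivative $v=\partial_j\psi^s$ is not identically zero. It satisfies $|\Delta v|\le L|v|$, so it solves a Schr\"odinger equation with bounded potential. A nontrivial solution of such an equation cannot vanish on a set of positive measure \cite{FG}. The remaining claims follow from the coarea formula.
\end{proof}

The function $\phi-\Pi\phi$ is orthogonal to every function of $\psi^s$, and $g'(\psi^s)$ is a bounded function of $\psi^s$. Therefore
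\begin{equation}\label{inf}
\int_Dg'(\psi^s)(\phi-\Pi\phi)^2\dx=\inf_{h\in C_c^\infty(\mathbb R)}\int_Dg'(\psi^s)\big(\phi-h(\psi^s)\big)^2\dx.
\end{equation}

Let $\xi=\omega^s+\varrho\in\R_{\omega^s}$. Since $\varrho$ is bounded and has zero mean, there is a unique $\phi_\xi\in X$ vanishing on $\Gamma_0$ such that $\int_D\nabla\phi_\xi\cdot\nabla u\dx=\int_D\varrho u\dx$ for all $u\in X$. It is bounded, and $\Lo\|\nabla\phi_\xi\|^2\le\|\varrho\|^2$. The pair $(\xi,\bm\gamma^s)$ has stream function $\psi^s+\phi_\xi$, whence
\begin{equation}\label{dE}
E(\xi)-E(\omega^s)=\int_D\varrho\psi^s\dx+\frac12\|\nabla\phi_\xi\|^2.
\end{equation}
The next two lemmas adapt the supporting functional method of \cite{WG1,WG2}.

\begin{lemma}\label{leg}
Suppose that $\omega^s=k(w)$, where $w\in C(\bar D)$ and $k$ is continuous and nondecreasing. Then, for $\omega^s+\varrho\in\R_{\omega^s}$ and $f\in L^\infty(D)$,
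\[
\int_D\varrho f\dx\le\int_D\int_0^{f-w}\big(k(w+\sigma)-k(w)\big)\,d\sigma\dx.
\]
\end{lemma}

\begin{proof}
Let $K'=k$, and let $\hat K$ be the Legendre transform of $K$. Integrate the inequality $(\omega^s+\varrho)f\le K(f)+\hat K(\omega^s+\varrho)$, and use
\[
\int_D\hat K(\omega^s+\varrho)\dx=\int_D\hat K(\omega^s)\dx=\int_D\big(\omega^sw-K(w)\big)\dx.\qedhere
\]
\end{proof}

The choice $k=g$, $w=\psi^s$, $f=\psi^s+\varrho/L$ gives
\begin{equation}\label{rho}
\|\varrho\|^2\le-2L\int_D\varrho\psi^s\dx=L\|\nabla\phi_\xi\|^2+2L\big(E(\omega^s)-E(\xi)\big).
\end{equation}
This also holds if $L=0$, since then $\varrho=0$.

\begin{lemma}\label{blow}
Let $\xi_n\in\R_{\omega^s}$ satisfy $0<t_n:=\|\nabla\phi_{\xi_n}\|\to0$ and
\[
\liminf_{n\to\infty}t_n^{-2}\big(E(\xi_n)-E(\omega^s)\big)\ge0.
\]
Then a subsequence of $\phi_{\xi_n}/t_n$ converges weakly in $H^1(D)$ to a nonconstant $\phi\in X$ with $\Q(\phi)\le0$.
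\end{lemma}

\begin{proof}
We may assume that $\phi_{\xi_n}/t_n\to\phi$ weakly in $H^1$, strongly in $L^2$ and almost everywhere. Then $\|\nabla\phi\|\le1$. Fix $h\in C_c^\infty(\mathbb R)$. For large $n$, apply Lemma \ref{leg} with
\[
k_n=g\circ(\mathrm{id}+t_nh)^{-1},\qquad w_n=\psi^s+t_nh(\psi^s),\qquad f=\psi^s+\phi_{\xi_n}.
\]
Writing $v_n=\phi_{\xi_n}/t_n-h(\psi^s)$ and using \eqref{dE}, we get
\[
\frac{E(\xi_n)-E(\omega^s)}{t_n^2}+\frac12\le\int_D\int_0^{v_n}\frac{k_n(w_n+t_n\sigma)-k_n(w_n)}{t_n}\,d\sigma\dx.
\]
Here $k_n(w_n+t_n\sigma)=g\big(\psi^s+t_n\sigma(1+O(t_n))\big)$. So the inner integral lies in $[0,Lv_n^2]$, and by Lemma \ref{ucp} it converges almost everywhere to $\frac12g'(\psi^s)(\phi-h(\psi^s))^2$. Since $v_n$ converges in $L^2$, we obtain
\[
1\le\int_Dg'(\psi^s)\big(\phi-h(\psi^s)\big)^2\dx.
\]
By \eqref{inf}, $\phi$ is nonconstant and $\Q(\phi)\le0$.
\end{proof}

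\begin{proposition}\label{equiv}
A monotone flow is definite if and only if it is a nondegenerate local maximizer.
\end{proposition}

\begin{proof}
If \eqref{quad} fails for all $c,r$, there are $\xi_n=\omega^s+\varrho_n\in\R_{\omega^s}$ with $0<\|\varrho_n\|\to0$ and $E(\omega^s)-E(\xi_n)<\|\varrho_n\|^2/n$. By \eqref{rho}, $\|\varrho_n\|^2\le2L\|\nabla\phi_{\xi_n}\|^2$ for large $n$. Lemma \ref{blow} then shows that the flow is not definite.

Conversely, assume \eqref{quad}. Fix $\phi\in X\cap C^1(\bar D)$ and put $f_t=\psi^s+t\phi$ for $t>0$. Let $\eta_t$ be a rearrangement of $\psi^s$ that is ordered in the same way as $f_t$, and set $\xi_t=g(\eta_t)=\omega^s+\varrho_t$. Let $[a,b]$ be the range of $\psi^s$. For $\sigma\in(a,b)$, the set $A_\sigma=\{\eta_t>\sigma\}$ has the same area as $\{\psi^s>\sigma\}$. Hence there is $\kappa=\kappa(\sigma,t)$ with $|\kappa|\le\max|\phi|$ such that, up to null sets,
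\[
\{f_t>\sigma+t\kappa\}\subset A_\sigma\subset\{f_t\ge\sigma+t\kappa\}.
\]
The layer cake formula gives
\[
\int_D\varrho_tf_t\dx=\int_a^bg'(\sigma)j_\sigma(t)\,d\sigma,\qquad
j_\sigma(t):=\int_{A_\sigma\triangle\{\psi^s>\sigma\}}\big|\psi^s-\sigma+t(\phi-\kappa)\big|\dx\ge0.
\]
By Sard's theorem, almost every $\sigma$ is a regular value of $\psi^s$ that is not taken on $\partial D$. For such $\sigma$, integration across the level curve yields
\[
j_\sigma(t)=\frac{t^2}2\int_{\{\psi^s=\sigma\}}\frac{(\phi-\kappa)^2}{|\nabla\psi^s|}\,dS+o(t^2).
\]
The last integral is smallest when $\kappa$ is the value of $\Pi\phi$ on $\{\psi^s=\sigma\}$. By Fatou's lemma and the coarea formula,
\begin{equation}\label{fatou}
\liminf_{t\to0}\,t^{-2}\int_D\varrho_tf_t\dx\ge\frac12\int_Dg'(\psi^s)(\phi-\Pi\phi)^2\dx.
\end{equation}

Since $\int_D\varrho_tf_t\dx\ge0$, \eqref{rho} implies $\|\varrho_t\|\le2Lt\|\phi\|$. So \eqref{quad} applies for small $t$. With $c'=1+2c\Lo$, it gives
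\[
\int_D\varrho_tf_t\dx\le-\frac{c'}2\|\nabla\phi_{\xi_t}\|^2+t\|\nabla\phi_{\xi_t}\|\|\nabla\phi\|\le\frac{t^2}{2c'}\|\nabla\phi\|^2.
\]
Comparing with \eqref{fatou}, we find $\Q(\phi)\ge(1-1/c')\|\nabla\phi\|^2$. By density, this holds for all $\phi\in X$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{S3}

We first examine flows of slope at most $\Lo$.

\begin{lemma}\label{rigid}
If a monotone flow with $L\le\Lo$ is not definite, then $\omega^s-\Lo\psi^s$ is constant, and $\Pi\phi=0$ for some $\phi\in\mathbf E_1\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take a nonconstant $\phi$ with $\Q(\phi)\le0$. We may assume $\mathsf A_\phi=0$. Then
\[
\Lo\|\phi\|^2\le\|\nabla\phi\|^2\le\int_Dg'(\psi^s)(\phi-\Pi\phi)^2\dx\le\Lo\big(\|\phi\|^2-\|\Pi\phi\|^2\big).
\]
Thus $\Pi\phi=0$, $\phi\in\mathbf E_1$, and $g'(\psi^s)=\Lo$ almost everywhere on $\{\phi\ne0\}$. This set has full measure because $\phi$ is analytic. Hence $\nabla(\omega^s-\Lo\psi^s)=0$.
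\end{proof}

The main step is the following compactness lemma. It shows that attaching many thin channels to a boundary component cannot lower $\Ls$ in the limit, even if their total area is large. We shall see that it can lower $\Lo$. The underlying Poincar\'e inequality is familiar from shape optimization \cite{Sv}.

Let $K_j$ be the component of $\mathbb R^2\setminus D$ bounded by $\Gamma_j$, and define $K_{j,n}$ likewise for a domain $D_n$.

\begin{lemma}\label{lsc}
Let $D$ and $D_n$ be smooth domains with $N$ holes, contained in a fixed ball $B$. Assume that $K_{j,n}\to K_j$ in the Hausdorff distance for every $j$, and that $|D_n\cap K_j|\to0$ for every $j$ except possibly one index $i$. If each $D_n$ carries a non-definite monotone flow of slope $L_n$, and $L_n\to L<\infty$, then $D$ carries one of slope at most $L$. In particular,
\[
\Ls(D)\le\liminf_{n\to\infty}\Ls(D_n),
\]
and the infimum defining $\Ls(D)$ is attained when it is finite.
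\end{lemma}

\begin{proof}
Normalize functions in $X(D_n)$ to vanish on the outer boundary, and extend them by their boundary constants to elements of $H^1_0(B)$. Let $d_n\to0$ exceed the Hausdorff distances. For large $n$, every circle centered on $K_j$ with radius in $(d_n,2d_n)$ meets the connected set $K_{j,n}$. Apply the Poincar\'e inequality on these circles, then on the disks of radius $2d_n$, and sum over a covering of bounded overlap. This gives
\begin{equation}\label{poinc}
\int_{K_j}\big|u-u|_{K_{j,n}}\big|^2\dx\le Cd_n^2\int_{D_n}|\nabla u|^2\dx,\qquad u\in X(D_n).
\end{equation}

Let $(\psi_n,g_n)$ be the given flows, and let $\phi_n$ be nonconstant functions on which their forms \eqref{Q} are nonpositive. Multiplying a flow by a positive constant changes neither its slope nor $\Q$. So we may assume that $\psi_n$ and $\phi_n$ have Dirichlet integral $1$. Along a subsequence, they converge to $\psi$ and $\phi$, weakly in $H^1_0(B)$ and strongly in $L^2(B)$. By \eqref{poinc}, $\psi$ and $\phi$ are constant on each $K_j$, and the boundary constants converge.

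Every compact subset of $D$ lies in $D_n$ for large $n$. Testing the equation for $\psi_n$ with a fixed nonnegative bump function in $D$ shows that $g_n(0)$ is bounded. We may therefore assume that $g_n\to g$ locally uniformly, with $g$ nondecreasing and $L$-Lipschitz. Then $g_n(\psi_n)\to g(\psi)$ in $L^2(B)$, $\psi_n\to\psi$ in $H^1_{\rm loc}(D)$, and $-\Delta\psi=g(\psi)$ in $D$.

Suppose that $\psi$ were constant in $D$. Then $\psi=0$ and $g(0)=0$. Choose fixed cutoffs $\zeta_j$ equal to $1$ near $K_j$ and to $0$ near the other components. Testing the equation with $\psi_n-\sum_{j\ge1}\psi_n|_{K_{j,n}}\zeta_j\in H_0^1(D_n)$ gives $1=o(1)$. Thus $(\psi,g)$ is a monotone flow.

Let $a$ be a weak-$*$ limit of $a_n=g_n'(\psi_n)\mathbf 1_{D_n}$ in $L^\infty(B)$. Passing to the limit in $a_n\nabla\psi_n=\nabla(g_n(\psi_n))$ and using Lemma \ref{ucp}, we get $a=g'(\psi)$ in $D$. Also $a=0$ on $K_j$ for $j\ne i$. If $h\in C_c^\infty(\mathbb R)$ satisfies $h(\psi|_{K_i})=\phi|_{K_i}$, it follows from \eqref{inf} that
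\[
1\le\int_Ba_n\big(\phi_n-h(\psi_n)\big)^2\dx\longrightarrow\int_Dg'(\psi)\big(\phi-h(\psi)\big)^2\dx.
\]
The level sets of $\psi$ in $D$ are null, so the restriction on $h$ can be removed by changing $h$ on a shrinking interval. Since $\|\nabla\phi\|\le1$, \eqref{inf} shows that $\phi$ is nonconstant and $\Q(\phi)\le0$. Attainment follows by taking $D_n=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
Lemma \ref{rigid} gives $\Ls\ge\Lo$. If equality holds, Lemma \ref{lsc} provides a non-definite flow of slope $\Lo$. Lemma \ref{rigid} then gives \eqref{res} with $u=\omega^s$.

Conversely, assume \eqref{res}. Then $\psi^s=u$ is a monotone flow with $g(s)=\Lo s$. By the density of polynomials, $\Pi\phi=0$. Hence $\Q(\phi)=0$ and $\Ls\le\Lo$.
\end{proof}

For (ii) we use a known perturbation argument; compare \cite{CCG}.

\begin{lemma}\label{generic}
For every $N$ and $k$, the domains with $\Lo<\lambda_2$ are $C^k$-dense.
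\end{lemma}

\begin{proof}
Let $\varphi_1,\varphi_2$ be the first two normalized Dirichlet eigenfunctions. If $\mathsf A_{\varphi_2}\ne0$, testing \eqref{L1} with a combination of $\varphi_1$ and $\varphi_2$ gives $\Lo<\lambda_2$. Dirichlet eigenvalues are simple for a $C^k$-dense set of domains \cite[Chapter 6]{H}. It therefore suffices to consider the case where $\lambda_2$ is simple and $\mathsf A_{\varphi_2}=0$.

In this case there is $U\perp\varphi_2$ with $-\Delta U=\lambda_2U$ and $U|_{\partial D}=1$. Move $\partial D$ with normal velocity $V$. The shape derivative $\dot\varphi_2$ satisfies $(-\Delta-\lambda_2)\dot\varphi_2=\dot\lambda_2\varphi_2$ in $D$ and $\dot\varphi_2=-V\partial_{\mathbf n}\varphi_2$ on $\partial D$. Green's formula with $U-1$ gives
\[
\lambda_2\int_D\dot\varphi_2\dx=\int_{\partial D}V\,\partial_{\mathbf n}\varphi_2\,\partial_{\mathbf n}U\,dS.
\]
Suppose that this vanishes for all $V$. By unique continuation, $\partial_{\mathbf n}\varphi_2$ vanishes on no arc, so $\nabla U=0$ on $\partial D$. Then $\partial_1U$ and $\partial_2U$ lie in the eigenspace of $\lambda_2$. They are independent, since the vanishing of a directional derivative would force $U\equiv1$. This contradicts simplicity. Hence an arbitrarily small deformation makes $\mathsf A_{\varphi_2}\ne0$.
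\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Let $D_n\to D$ in $C^0$. Then $K_{j,n}\triangle K_j$ lies in a shrinking neighborhood of $\Gamma_j$, so Lemma \ref{lsc} applies and $\Ls$ is lower semicontinuous. Smooth functions that are constant near each $K_j$ are dense in $X(D)$ and belong to $X(D_n)$ for large $n$. So $\Lo$ is upper semicontinuous. This proves openness.

For density we may assume $\lambda_1<\Lo<\lambda_2$, by Lemma \ref{generic}. Then $\Lo$ is not a Dirichlet eigenvalue. If $N=0$, the solutions of $-\Delta u=\Lo u$ in $X$ therefore form the line $\mathbf E_1$. So \eqref{res} fails for $k=1$, and $\Ls>\Lo$.

If $N\ge1$, take $\phi\in\mathbf E_1\setminus\{0\}$ and $i$ with $c:=\phi|_{\Gamma_i}\ne0$. Let $s\in[0,\ell]$ be arclength on $\Gamma_i$, and fix a small $a>0$. Define $D_n\supset D$ by moving $\Gamma_i$ along $\mathbf n$ through the distance $a\sin^2(2\pi ns/\ell)$. The hypotheses of Lemma \ref{lsc} on the domains hold, and $m_n:=|D_n\setminus D|\to m>0$. Extend $\phi$ by $c$ to $D_n$. Its Dirichlet integral is unchanged, while its squared $L^2$-distance to the constants becomes
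\[
\|\phi\|^2+\frac{c^2m_n|D|}{|D|+m_n}.
\]
Consequently,
\[
\limsup_{n\to\infty}\Lo(D_n)<\Lo(D)\le\Ls(D)\le\liminf_{n\to\infty}\Ls(D_n).
\]
Since $a$ is arbitrarily small, density follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(iii)]
Let $0<w<1$. Integration along rays shows that the annulus $\{1<r<1+w\}$ has $\Ls\ge\Lo\ge1/(2w^2)$. In polar coordinates, put
\[
D_{m,n}=\left\{1-\tfrac12\sin^2(m\theta)<r<1+w+\sin^2(n\theta)\right\}.
\]
Apply Lemma \ref{lsc} first to the inner boundary and then, with $m$ fixed, to the outer one. We find $m,n$ with $\Ls(D_{m,n})\ge1/(3w^2)$.

On the other hand, the function $\min\{1,(r-1)_+/w\}$ belongs to $X(D_{m,n})$ and has Dirichlet integral at most $3\pi/w$. It takes each of the values $0$ and $1$ on a set whose area is bounded below by an absolute constant. Hence $\Lo(D_{m,n})\le C/w$ with $C$ absolute. Now let $w\to0$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{S4}

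The statements about maximizers follow from Proposition \ref{equiv} and the attainment in Lemma \ref{lsc}. It remains to prove the next lemma, which uses Burton's idea \cite{B} of following the solution by a rearrangement of $\omega^s$.

\begin{lemma}\label{stab}
Every nondegenerate local maximizer satisfies \eqref{holder}.
\end{lemma}

\begin{proof}
Let $Y_t$ be the flow map of the perturbed solution, and put $\xi(t)=\omega^s\circ Y_t^{-1}$. This is an $L^2$-continuous curve in $\R_{\omega^s}$ with $\xi(0)=\omega^s$, and
\[
\|\xi(t)-\omega(t)\|_{L^p(D)}=\|\omega^s-\omega(0)\|_{L^p(D)}\le\delta.
\]
The energy is conserved and is Lipschitz on bounded subsets of $L^p(D)\times\mathbb R^N$. Hence $E(\omega^s)-E(\xi(t))\le C\delta$ for all $t$, provided $\delta\le1$. If also $C\delta<cr^2$, then \eqref{quad} and continuity give $\|\xi(t)-\omega^s\|^2\le C\delta/c$ for all $t$. Since $|\xi(t)|\le\max|\omega^s|$, H\"older's inequality yields \eqref{holder}.
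\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{S5}

Here and in Section \ref{S7}, $D$ is simply connected and stream functions vanish on $\partial D$. Let $\G$ be the inverse of the Dirichlet Laplacian $-\Delta$, and write $\langle u,v\rangle=\mathsf A_{uv}$.

\begin{lemma}\label{dual}
If $\phi\in H_0^1(D)\setminus\{0\}$ and $\Q(\phi)\le0$, then $\varrho=\phi-\Pi\phi$ is nonzero, is orthogonal to all functions of $\psi^s$, and satisfies $\langle\varrho,\varrho\rangle\le L\langle\varrho,\G\varrho\rangle$.
\end{lemma}

\begin{proof}
We have $0<\|\nabla\phi\|^2\le L\|\varrho\|^2$ and
\[
\|\varrho\|^4=\Big(\int_D\varrho\phi\dx\Big)^2\le\|\nabla\phi\|^2\int_D\varrho\G\varrho\dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that a monotone flow with $L<\lambda$ is not definite, and take $\phi\in H^1_0(D)\setminus\{0\}$ with $\Q(\phi)\le0$. We show that \eqref{explicit} fails.

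We first reduce to invariant functions. For $\sigma\in\mathcal G$, the function $v=\psi^s-\psi^s\circ\sigma$ is orthogonal to the invariant eigenfunction $\varphi_1$. Subtracting the equations gives $\lambda_2\|v\|^2\le\|\nabla v\|^2\le L\|v\|^2$, so $v=0$. Thus $\psi^s$ and $\Q$ are invariant. Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the average of $\phi$ over $\mathcal G$. Then $\Q(\phi)=\Q(\phi_0)+\Q(\phi_1)$, and $\Q(\phi_1)\ge(\lambda_2-L)\|\phi_1\|^2$ because $\phi_1\perp\varphi_1$. So we may assume that $\phi$ is invariant.

Consider $A=I-\lambda\G$ on the invariant functions in $L^2(D)$. It has one negative eigenvalue, which is simple, and the rest of its spectrum lies in $[\beta,1]$, where $\beta=1-\lambda/\lambda_2^{\mathcal G}$. The function $\varrho$ of Lemma \ref{dual} satisfies $\langle A\varrho,\varrho\rangle<0$. Hence the form $\langle A\cdot,\cdot\rangle$ is nonnegative, and obeys the Cauchy--Schwarz inequality, on
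\[
V=\{f\text{ invariant}\mid\langle Af,\varrho\rangle=0\}.
\]
Now $A\omega^s=g(\psi^s)-\lambda\psi^s$, $\omega^s$ and $1$ are functions of $\psi^s$. Therefore $V$ contains $\omega^s$, $A^{-1}\omega^s$ and $A^{-1}1=U_\lambda$.

Put $z=\langle\omega^s,\omega^s\rangle>0$ and $q=\langle A\omega^s,\omega^s\rangle\ge0$. The Cauchy--Schwarz inequality in $V$ gives
\begin{equation}\label{cs}
z^2\le q\,\langle A^{-1}\omega^s,\omega^s\rangle\le qz/\beta,\qquad\langle\omega^s,1\rangle^2\le q\,\mathsf A_{U_\lambda}.
\end{equation}
In particular, $q\ge\beta z>0$. On the other hand, $\omega^s$ is a nondecreasing function of $\psi^s$, while $A\omega^s$ is a nonincreasing one. Chebyshev's integral inequality yields
\[
q\le\langle\omega^s,1\rangle\langle A\omega^s,1\rangle=\langle\omega^s,1\rangle\langle\omega^s,1-\lambda\tau\rangle.
\]
Squaring and using \eqref{cs}, we get $q^2\le qz\,\mathsf A_{U_\lambda}\mathsf A_{(1-\lambda\tau)^2}$. Thus $\beta\le q/z\le\mathsf A_{U_\lambda}\mathsf A_{(1-\lambda\tau)^2}$, contrary to \eqref{explicit}.
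\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{S6}

In case (i), the flow is definite by Lemma \ref{rigid}, so Proposition \ref{equiv} and Lemma \ref{stab} apply.

We may now assume that $g$ is affine with slope $\Lo$. Let $\mathcal C$ be the connected component of $\omega^s$ in the compact set $\mathcal S=(\omega^s+\mathbf E_1)\cap\R_{\omega^s}$. It suffices to prove $\mathcal C=\{\omega^s\}$. Indeed, $\omega^s$ then has arbitrarily small neighborhoods that are both open and closed in $\mathcal S$, and stability follows from Theorem \ref{old} and continuity in time. Since $\mathcal S$ lies on a sphere in $L^2(D)$, it meets each line in at most two points. So we only need to show that $\mathcal C$ lies on a line. In case (ii) this is clear.

Consider case (iii). Every $u\in\mathcal S$ is smooth on $\bar D$, is constant on each $\Gamma_i$, and has the same flux through $\Gamma_i$ as $\Lo\psi^s$. Suppose that this flux is zero. Then $\nabla u$ vanishes at some point of $\Gamma_i$. In boundary normal coordinates $(s,d)$ centered there, $|u-c|\le Cd(|s|+d)$, where $c=u|_{\Gamma_i}$. Hence, for small $\epsilon$,
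\[
|\{|\omega^s-c|<\epsilon\}|=|\{|u-c|<\epsilon\}|\ge C'\epsilon\log(1/\epsilon),\qquad C'>0.
\]
So $c$ belongs to the null set on which the distribution function of $\omega^s$ is not differentiable. The continuous function $u\mapsto u|_{\Gamma_i}$ must then be constant on $\mathcal C$.

Thus, for $u\in\mathcal C$, the function $\phi=u-\omega^s\in\mathbf E_1$ vanishes on every boundary component with zero circulation. Green's formula gives
\[
\sum_{i=0}^N\phi|_{\Gamma_i}\int_{\Gamma_i}\partial_{\mathbf n}\omega^s\,dS=0,
\]
so $\phi$ also vanishes on the remaining component, if there is one. Hence $\mathcal C\subset\omega^s+(\mathbf E_1\cap H_0^1(D))$. A nonzero element of $\mathbf E_1\cap H^1_0(D)$ is a sign-changing Dirichlet eigenfunction with eigenvalue less than $\lambda_3$. This space therefore has dimension at most one, which completes the proof.\qed

\section{Proof of Theorem \ref{thmE}}\label{S7}

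\subsection{An instability criterion}

The following criterion is related to those of Lin \cite{L1,L2}. We prove it directly with a monotone functional, in the manner of Grillakis, Shatah and Strauss \cite{GSS}.

\begin{proposition}\label{inst}
Let $D$ be simply connected, and consider a monotone flow for which $g$ is smooth and $g'>0$ on the range of $\psi^s$. Suppose that $\chi\in H_0^1(D)\setminus\{0\}$ solves $-\Delta\chi-g'(\psi^s)\chi=-\nu\chi$ with $\nu>0$, and that
\begin{itemize}
\item[(a)] the time average of $\chi$ along almost every trajectory of $\nabla^\perp\psi^s$ is zero;
\item[(b)] $\Q(\phi)>0$ for all $\phi\in H_0^1(D)\setminus\{0\}$ with $\langle\phi,\chi\rangle=0$.
\end{itemize}
Then there are $r_0>0$ and smooth Euler flows, with initial data converging to $\omega^s$ in $C^\infty(\bar D)$, each of which satisfies $\|\nabla\psi(t)-\nabla\psi^s\|>r_0$ at some time $t>0$.
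\end{proposition}

\begin{proof}
Write $g'$ for $g'(\psi^s)$, and let $\mathsf B=\nabla^\perp\psi^s\cdot\nabla$. By Lemma \ref{blow}, (b) and \eqref{rho}, there are $c,r>0$ with the following property. If $\xi=\omega^s+\varrho\in\R_{\omega^s}$, $E(\xi)>E(\omega^s)$ and $\|\nabla\phi_\xi\|\le r$, then
\begin{equation}\label{cone}
\begin{gathered}
\Big|\int_D\phi_\xi\chi\dx\Big|\ge c\|\nabla\phi_\xi\|,\qquad\|\varrho\|^2\le L\|\nabla\phi_\xi\|^2,\\
\|\nabla\phi_\xi\|^2\ge2\big(E(\xi)-E(\omega^s)\big).
\end{gathered}
\end{equation}

The flow of $\nabla^\perp\psi^s$ induces a unitary group on $L^2(D)$ that preserves $C_c^\infty(D)$. This space is therefore a core for the generator $\mathsf B$. By (a) and the mean ergodic theorem, $\chi$ lies in the $L^2$-closure of $\mathsf BC_c^\infty(D)$. Moreover, since $\|\nabla\chi\|^2<\int_Dg'\chi^2\dx$,
\[
\int_Dg'\chi\,\G(g'\chi)\dx\ge\frac{\big(\int_Dg'\chi^2\dx\big)^2}{\|\nabla\chi\|^2}>\int_Dg'\chi^2\dx.
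\]
We can thus fix $y\in C_c^\infty(D)$ such that, with $z=g'\mathsf By$,
\begin{equation}\label{y}
\big(L^{1/2}+L\lambda_1^{-1/2}\big)\|\mathsf By-\chi\|\le\frac{c\nu}4,\qquad\int_Dz\G z\dx>\int_D\frac{z^2}{g'}\dx.
\end{equation}
Choose $r_0\in(0,r]$ with $L^{1/2}r_0\max|\nabla y|\le c\nu/4$.

Let $Z_\alpha$ be the flow of $\nabla^\perp y$, and put $\xi_\alpha=\omega^s\circ Z_\alpha=\omega^s-\alpha z+O(\alpha^2)$. Take $F$ with $F'=g^{-1}$ on the range of $\omega^s$. Expanding $\int_DF(\xi_\alpha)\dx=\int_DF(\omega^s)\dx$ to second order and using \eqref{dE}, we find
\[
E(\xi_\alpha)-E(\omega^s)=\frac{\alpha^2}2\int_D\Big(z\G z-\frac{z^2}{g'}\Big)\dx+o(\alpha^2)>0
\]
for small $\alpha\ne0$.

Let $\omega^s+\varrho(t)$ be the solution with initial value $\xi_\alpha$, and put $\phi=\G\varrho$. Suppose that $\|\nabla\phi(t)\|\le r_0$ for all $t\ge0$. Then \eqref{cone} holds at all these times. The vorticity equation and integration by parts give
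\begin{align*}
\frac d{dt}\int_D\varrho y\dx&=\int_D(\varrho-g'\phi)\mathsf By\dx+\int_D\varrho\,\nabla^\perp\phi\cdot\nabla y\dx\\
&=-\nu\int_D\phi\chi\dx+\int_D(\varrho-g'\phi)(\mathsf By-\chi)\dx+\int_D\varrho\,\nabla^\perp\phi\cdot\nabla y\dx.
\end{align*}
By \eqref{cone}, \eqref{y} and the choice of $r_0$, each of the last two terms has absolute value at most $\frac{c\nu}4\|\nabla\phi\|$. Therefore
\[
\Big|\frac d{dt}\int_D\varrho y\dx\Big|\ge\frac{c\nu}2\sqrt{2\big(E(\xi_\alpha)-E(\omega^s)\big)}>0\qquad\forall\,t\ge0.
\]
The derivative is continuous, so it has a fixed sign. This is impossible, because $\int_D\varrho y\dx$ is bounded.
\end{proof}

\subsection{Computations on the square}

Let $\mathcal G$ be the symmetry group of $S$. The functions
\[
e_{mn}=2\sin\big(m(x_1+\tfrac\pi2)\big)\sin\big(n(x_2+\tfrac\pi2)\big)
\]
are orthonormal for $\langle\cdot,\cdot\rangle$ on $S$, with eigenvalues $m^2+n^2$. We label the parity classes by $ee$, $oe$, $eo$, $oo$, where for instance $oe$ means odd in $x_1$ and even in $x_2$. Their spectra begin with
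\[
ee:\ 2,10;\qquad oe\text{ and }eo:\ 5,13;\qquad oo:\ 8.
\]
In particular, $\lambda_2=5$ and $\lambda_2^{\mathcal G}=10$. We need three further facts.

First, $\langle1,e_{mn}\rangle=8/(\pi^2mn)$ for odd $m,n$, and the other coefficients of $1$ vanish. Put $\kappa=64/\pi^4=0.6570\ldots$. Separating the eigenvalues $2$ and $10$ from the remaining ones, which are at least $18$, we get
\[
\mathsf A_{U_5}=\sum_{m,n}\frac{m^2+n^2}{m^2+n^2-5}\langle1,e_{mn}\rangle^2=-\frac23\kappa+\frac49\kappa+\vartheta\Big(1-\frac{11}9\kappa\Big),\qquad1\le\vartheta\le\frac{18}{13}.
\]
Also, $I-5\G$ has norm $3/2$. Hence
\begin{equation}\label{n1}
0.05<\mathsf A_{U_5}<0.13,\qquad\mathsf A_{U_5}\mathsf A_{(1-5\tau)^2}<0.3<1-\lambda_2/\lambda_2^{\mathcal G}.
\end{equation}

Second, direct integration gives
\begin{equation}\label{n2}
\langle e_{21}^2,e_{21}^2\rangle-3\langle e_{21}^2,e_{12}^2\rangle=\frac94-3<0.
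\end{equation}

Third, $h=1+|e_{21}|$ satisfies
\[
\frac{\langle h,e_{11}\rangle^2}{\langle h,h\rangle}=\frac{\big(8/\pi^2+8/(3\pi)\big)^2}{2+16/\pi^2}>0.76.
\]
If $\varrho$ is in the class $ee$ and $\varrho\perp h$, Bessel's inequality gives $\langle\varrho,e_{11}\rangle^2\le0.24\langle\varrho,\varrho\rangle$. Therefore
\begin{equation}\label{n3}
5\langle\varrho,\G\varrho\rangle\le5\Big(\frac{0.24}2+\frac{0.76}{10}\Big)\langle\varrho,\varrho\rangle=0.98\langle\varrho,\varrho\rangle.
\end{equation}
The same bound holds if $\varrho$ is in the class $oe$ and $\varrho\perp e_{21}$, since $5/13<0.98$.

These facts pass to $D$ with arbitrarily small errors. Indeed, extend all Green operators by zero to $L^2(S)$. Then $\G_{(1-\epsilon_0)S}\le\G_D\le\G_S$ as quadratic forms. By scaling and compactness, the left side converges to $\G_S$ in norm as $\epsilon_0\to0$. Thus $\G_D\to\G_S$ in norm, uniformly in $D$ and in each symmetry class. The eigenvalues converge, and $U_{\lambda_2}$ and $\tau$ converge in $L^2$. In particular, $\lambda_2$ is the lowest eigenvalue in each of the classes $oe$ and $eo$, and it is simple there. Let $\varphi$ and $\chi_0$ be the corresponding normalized eigenfunctions, with $\varphi>0$ for $x_1>0$. Up to sign, they converge to $e_{21}$ and $e_{12}$ in $L^2$. They are bounded in $H_0^1(S)$, so they also converge in $L^4$.

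\subsection{Completion of the proof}

Fix $\epsilon_0$ small. By \eqref{n1} and Theorem \ref{thmC}, $\Ls\ge\lambda_2$, so the stability assertion follows from Theorem \ref{thmB}. Moreover, $U=U_{\lambda_2}$ has $0<\mathsf A_U<1$. Testing its equation with $U-1$ gives
\[
\mathsf A_{|\nabla U|^2}=\lambda_2\big(\mathsf A_{U^2}-\mathsf A_U\big)<\lambda_2\mathsf A_{(U-\mathsf A_U)^2}.
\]
Hence $\Lo<\lambda_2$. It remains to construct unstable flows whose slopes tend to $\lambda_2$. By Theorem \ref{thmB}, this will also prove $\Ls\le\lambda_2$.

Since $\lambda_2$ is simple in the class $oe$, the implicit function theorem gives, for small $\epsilon>0$, smooth solutions in this class of
\[
-\Delta\psi_\epsilon=\mu_\epsilon\psi_\epsilon+\epsilon\psi_\epsilon^3,\qquad\psi_\epsilon|_{\partial D}=0,\qquad\langle\psi_\epsilon,\varphi\rangle=1,
\]
with $\psi_\epsilon\to\varphi$ in $C^2(\bar D)$ as $\epsilon\to0$. Testing with $\varphi$ gives $\mu_\epsilon=\lambda_2-\epsilon\langle\varphi^2,\varphi^2\rangle+o(\epsilon)$. These are monotone flows, and $g'(\psi_\epsilon)=\mu_\epsilon+3\epsilon\psi_\epsilon^2\to\lambda_2$ uniformly.

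In the class $eo$, the lowest eigenvalue of $-\Delta-g'(\psi_\epsilon)$ equals
\[
\epsilon\big(\langle\varphi^2,\varphi^2\rangle-3\langle\varphi^2,\chi_0^2\rangle\big)+o(\epsilon).
\]
By \eqref{n2}, it is negative for small $\epsilon>0$. Let $\chi$ be its eigenfunction. We check the two conditions of Proposition \ref{inst}.

\emph{Condition (a).} On $D^+=D\cap\{x_1>0\}$, the function $\psi_\epsilon$ is a Dirichlet eigenfunction of $-\Delta-\epsilon\psi_\epsilon^2$ with eigenvalue close to $\lambda_1(D^+)=\lambda_2$. It is therefore the first eigenfunction, and it is positive. We use the theorem of Berestycki and Nirenberg \cite[Theorem 1.3]{BN}: in a bounded domain that is convex in $x_2$ and symmetric about $\{x_2=0\}$, a positive solution of $-\Delta u=f(u)$ with $f$ Lipschitz and zero boundary values satisfies $\partial_2u<0$ for $x_2>0$.

It follows that every closed streamline in $D^+$ meets the axis $\{x_2=0\}$. A regular one therefore coincides with its mirror image in that axis. By symmetry, the same holds in the other half of $D$. By Sard's theorem and Lemma \ref{ucp}, almost every point lies on such a streamline. The reflection preserves the time element $dS/|\nabla\psi_\epsilon|$, and $\chi$ is odd in $x_2$. This proves (a).

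\emph{Condition (b).} The two coordinate reflections map $\psi_\epsilon$ to $\pm\psi_\epsilon$. They therefore commute with $\Pi$ and preserve $g'(\psi_\epsilon)$. Hence $\Q$ splits over the four parity classes. By \eqref{inf},
\[
\Q(\phi)\ge\|\nabla\phi\|^2-\int_Dg'(\psi_\epsilon)\phi^2\dx.
\]
The right side is positive definite on $oo$, and on the orthogonal complement of $\chi$ in $eo$, because the relevant eigenvalues are close to $8-5$ and $13-5$.

Suppose that $\Q(\phi)\le0$ for some nonzero $\phi$ in $ee$ or $oe$. Lemma \ref{dual} gives a nonzero $\varrho$ in the same class, orthogonal to $1+|\psi_\epsilon|$ and to $\psi_\epsilon$, with $\langle\varrho,\varrho\rangle\le L\langle\varrho,\G\varrho\rangle$. For small $\epsilon_0$ and $\epsilon$, this contradicts \eqref{n3} or its counterpart for $oe$. So (b) holds.

Proposition \ref{inst} now gives instability in the $L^2$-norm of the velocity. Since $\|\nabla\G\varrho\|\le C\|\varrho\|_{L^p(D)}$, the flow $\psi_\epsilon$ is unstable for every $p\in(1,\infty)$. The proof is complete.\qed

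\begin{thebibliography}{99}

\bibitem{A1} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, \emph{Soviet Math. Dokl.} 6 (1965), 773--777.

\bibitem{A2} V. I. Arnold, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl. Ser. 2} 79 (1969), 267--269.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{B} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.

\bibitem{CS} P. H. Chavanis and J. Sommeria, Classification of self-organized vortices in two-dimensional turbulence: the case of a bounded domain, \emph{J. Fluid Mech.} 314 (1996), 267--297.

\bibitem{CCG} Y. Chitour, J.-M. Coron and M. Garavello, On conditions that prevent steady-state controllability of certain linear partial differential equations, \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 643--672.

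\bibitem{FG} D. G. de Figueiredo and J.-P. Gossez, Strict monotonicity of eigenvalues and unique continuation, \emph{Comm. Partial Differential Equations} 17 (1992), 339--346.

\bibitem{EH} T. M. Elgindi and Y. Huang, On the flexibility of 2D Euler steady states, arXiv:2604.12962.

\bibitem{EHT} R. S. Ellis, K. Haven and B. Turkington, Nonequivalent statistical equilibrium ensembles and refined stability theorems for most probable flows, \emph{Nonlinearity} 15 (2002), 239--255.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, \emph{J. Funct. Anal.} 74 (1987), 160--197.

\bibitem{H} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.

\bibitem{L1} Z. Lin, Some stability and instability criteria for ideal plane flows, \emph{Comm. Math. Phys.} 246 (2004), 87--112.

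\bibitem{L2} Z. Lin, Nonlinear instability of ideal plane flows, \emph{Int. Math. Res. Not.} (2004), no. 41, 2147--2178.

\bibitem{NCD} A. Naso, P. H. Chavanis and B. Dubrulle, Statistical mechanics of two-dimensional Euler flows and minimum enstrophy states, arXiv:0912.5098.

\bibitem{Sv} V. \v Sver\'ak, On optimal shape design, \emph{J. Math. Pures Appl.} 72 (1993), 537--551.

\bibitem{WW} F. Wang and G. Wang, Quantitative stability of a class of explicit steady Euler flows in a disk, arXiv:2510.14394.

\bibitem{WWZ} F. Wang, G. Wang and B. Zuo, On the positive constant in Arnold's second stability theorem for a bounded domain, arXiv:2505.06807.

\bibitem{W1} G. Wang, Nonlinear stability of planar steady Euler flows associated with semistable solutions of elliptic problems, arXiv:2107.00217.

\bibitem{W2} G. Wang, Stability of a class of exact solutions of the incompressible Euler equation in a disk, arXiv:2408.15598.

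\bibitem{WZ} G. Wang and B. Zuo, An extension of Arnold's second stability theorem in a multiply-connected domain, arXiv:2208.10697.

\bibitem{WG1} G. Wolansky and M. Ghil, An extension of Arnol'd's second stability theorem for the Euler equations, \emph{Phys. D} 94 (1996), 161--167.

\bibitem{WG2} G. Wolansky and M. Ghil, Nonlinear stability for saddle solutions of ideal flows and symmetry breaking, \emph{Comm. Math. Phys.} 193 (1998), 713--736.

\end{thebibliography}

\end{document}
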